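\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbf{Q}}\newcommand{\ZZ}{\mathbf{Z}}\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}\newcommand{\FF}{\mathbf{F}}\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\mf}{\mathfrak}\newcommand{\mc}{\mathcal}\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\sh}{sh}\DeclareMathOperator{\fl}{fl}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AGL}{AGL}
\newtheorem{theoremA}{Theorem}\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
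\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{The shapes of solvable number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a solvable transitive permutation group of degree $n\geq3$. We prove that the shapes of number fields with Galois group $G$ are dense among the shapes of rank $n-1$ lattices if and only if $G$ is doubly transitive. We also find the distribution of shapes when the resolvent is fixed, for every primitive solvable group and, more generally, every affine group. These shapes equidistribute on finitely many closed flats, in a regularized sense when the flats are not compact. In prime degree, this answers a question of Holmes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ring of integers of a degree $n$ number field $K$ is a lattice in Minkowski space. Projecting it away from $1$ gives a lattice of rank $n-1$, whose similarity class is the \emph{shape} $\sh(K)$. This is a point of
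\[
\mc S_{n-1}=\GL_{n-1}(\ZZ)\backslash\GL_{n-1}(\RR)/\mathrm{GO}_{n-1}(\RR).
\]
For a transitive group $G\leq S_n$, call $K$ a \emph{$G$-field} if the absolute Galois group permutes its embeddings as $G$ does. Terr \cite{Terr} for $n=3$, and Bhargava and H \cite{BH} for $n=4,5$, proved that the shapes of $S_n$-fields equidistribute in $\mc S_{n-1}$. The latter authors posed the problem of determining, ``even heuristically'', what happens for the other groups.

Work on this problem has mostly concerned three kinds of fields: cubic fields with fixed quadratic resolvent \cite{BS,Har17,Har21}, abelian fields \cite{HH,JR,Ray}, and pure fields \cite{Holmes,DKMR,ND}. The shapes in these families are confined to small subsets of $\mc S_{n-1}$. To our knowledge, no group other than $S_3$, $S_4$ and $S_5$ was known to give a dense set of shapes. In this article, we decide the question of density for every solvable group. The proof rests on an equidistribution theorem for fields with fixed resolvent, and we describe the two results in turn.

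\subsection{Statement of results: density}

By a theorem of Galois, a primitive solvable group has the form $M\rtimes H$, where $M=\FF_p^m$ and $H\leq\GL(M)$, acting on $M$ by affine maps. Whenever $n=p^m$, we put $a=n(1-1/p)$.

\begin{theoremA}\label{thmA}
Let $n\geq3$ and let $G\leq S_n$ be solvable and transitive.
\begin{enumerate}
\item If $G$ is doubly transitive, then the shapes of $G$-fields are dense in $\mc S_{n-1}$. In fact, for every non-empty open $W\subseteq\mc S_{n-1}$ and all large $X$, there are $\gg_W X^{1/a}$ $G$-fields with $|\Delta_K|\leq X$ and $\sh(K)\in W$.
\item Otherwise, the shapes of $G$-fields are nowhere dense.
\end{enumerate}
\end{theoremA}

\begin{remark}\mbox{}
\begin{enumerate}
\item Part (a) applies to $\AGL_1(n)$ for every prime power $n\geq 3$. This includes $A_4$ and the Frobenius groups $C_p\rtimes C_{p-1}$. Part (b) is elementary and does not use solvability.
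\item We do not prove density in each signature separately. For odd $p$, the fields that we construct have exactly one real place.
\end{enumerate}
\end{remark}

\subsection{Statement of results: fixed resolvent}\label{sec:introres}

Fix $\Qb\subset\CC$, let $\Gamma=\mathrm{Gal}(\Qb/\QQ)$, and let $\kappa\in\Gamma$ be complex conjugation. Let $M=\FF_p^m$ with $n=p^m\geq3$, and let $\rho:\Gamma\to\GL(M)$ be any continuous representation. We say that a degree $n$ field has \emph{resolvent $\rho$} if its embeddings can be identified with $M$ so that $\Gamma$ acts by affine maps, with linear part $\rho$ and with image $M\rtimes\rho(\Gamma)$.

Let $\Omega$ be the set of non-trivial characters $M\to\mu_p$, with the action $(\sigma\chi)(x)=\sigma(\chi(\rho(\sigma)^{-1}x))$. Define
\[
\mf s=\Big\{y\in\RR^\Omega:\ \sum_\chi y(\chi)=0,\ \ y(\chi)+y(\chi^{-1})\text{ depends only on the group generated by }\chi\Big\}.
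\]
Let $\mf a=\mf s^\kappa$, let $s=\dim\mf s^\Gamma$, and let $b$ be the number of $\Gamma$-orbits on $\Omega$.

For a rank $n-1$ lattice $\Lambda\subset\CC^\Omega$, consider the map $y\mapsto\sh(e^y\Lambda)$ on $\mf a$, where $e^y$ acts coordinatewise. If it factors through a proper map on $\mf a/\mc L$ for some discrete subgroup $\mc L$, we call its image a \emph{closed flat}. The pushforward of a Haar measure on $\mf a/\mc L$ is a \emph{Haar measure} of the flat.

\begin{theoremA}\label{thmB}
The shapes of the fields with resolvent $\rho$ lie on finitely many closed flats, which are compact if and only if $s=0$. There is a combination $\mu_\rho$ of their Haar measures, with positive coefficients, such that for every $f\in C_c(\mc S_{n-1})$,
\[
\lim_{X\to\infty}\frac{1}{X^{1/a}(\log X)^{b-1-s}}\sum_{\substack{K\text{ with resolvent }\rho\\ |\Delta_K|\leq X}}f(\sh(K))=\int f\,d\mu_\rho .
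\]
\end{theoremA}

Holmes \cite{Holmes} treated the case in which $m=1$ and $\rho$ is the mod $p$ cyclotomic character $\varpi$, and asked what happens for the other resolvents. Here is the answer.

\begin{theoremA}\label{thmC}
Let $p$ be odd, let $\rho:\Gamma\to\FF_p^\times$, and let $\nu$ be the order of $\varpi\rho^{-1}$. Then $b=(p-1)/\nu$, and the degree $p$ fields with resolvent $\rho$ behave as follows.
\begin{enumerate}
\item If $\rho(\kappa)=1$, they have finitely many shapes, each taken by a positive proportion of them.
\item If $\rho(\kappa)=-1$ and $\nu$ is even, their shapes equidistribute, with respect to $\mu_\rho$, on finitely many compact flats of dimension $(p-1)/2$.
\item If $\rho(\kappa)=-1$ and $\nu$ is odd, the flats have dimension $(p-1)/2$ and infinite measure. The denominator in Theorem~\ref{thmB} is then $X^{1/(p-1)}(\log X)^{b/2-1}$.
\end{enumerate}
\end{theoremA}

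In degree $4$, we can also find the limit of $\mu_\rho$ as $\rho$ varies.

\begin{theoremA}\label{thmD}
Let $E$ be a totally real cubic field. The shapes of the quartic fields with cubic resolvent $E$, ordered by discriminant, equidistribute with respect to a probability measure $\mu_E$. As $\Delta_E\to\infty$, the measures $\mu_E$ converge to the invariant probability measure on $\mc S_3$.
\end{theoremA}

\begin{remark}\mbox{}
\begin{enumerate}
\item The cubic case of Theorem~\ref{thmB} is due to Bhargava--Shnidman and Harron \cite{BS,Har17,Har21}. When $p=2$ and $\rho$ is trivial, it is due to H--Harron for $m=2$ \cite{HH}, and to Jakhar--Ray for tame totally real fields \cite{JR}.
\item The total number of fields with resolvent $\rho$ is asymptotic to $CX^{1/a}(\log X)^{b-1}$. This is a case of a theorem of Alberts and O'Dorney \cite{AO}, and it also follows from \S\ref{sec:equid}. Thus the non-compactness of the flats accounts for exactly $s$ of the logarithms.

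Harron \cite[\S1.3]{Har21} proposed using shapes to explain such logarithms. For $p\leq3$ we have $s=b-1$, so all of them are explained. For larger $p$ it can happen that none is. Take $p=5$ and let $\rho$ be $\varpi$ times the character of $\QQ(i)$. Then there are $\sim CX^{1/4}\log X$ fields, but only finitely many shapes.
\item For $G=\AGL_1(2^m)$ with $m\geq3$, Malle's conjecture \cite{Malle} predicts $\sim CX^{1/a}$ fields in all. If it holds, Theorem~\ref{thmB} places a positive proportion of their shapes on a compact set of measure zero. These shapes would then be dense without being equidistributed.
\item For cyclic $E$, Theorem~\ref{thmD} concerns $A_4$-fields. It is an iterated limit, and does not give the equidistribution of all $A_4$-fields ordered by discriminant.
\end{enumerate}
\end{remark}

\subsection{Outline of this article}

Section~\ref{sec:shape} fixes notation and proves Theorem~\ref{thmA}(b). In \S\ref{sec:twists}, we show that certain twists of an \'etale algebra move its ring of integers by an explicit linear map, and we count these twists. The map comes from the Stickelberger pairing, which McCulloh \cite{McC} used to study Galois module classes; see \cite{Agb} for the distribution of those classes. We find the flats in \S\ref{sec:flats} and prove Theorems~\ref{thmB}--\ref{thmD} in \S\ref{sec:equid}.

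In \S\ref{sec:density}, we twist the resolvent itself. The resulting flats accumulate on a horosphere, and hence on an orbit of a semisimple group. We then vary that orbit and apply a theorem of Mozes and Shah. Horospheres were used in a related way by Dang, Gargava and Li \cite{DGL} for the shapes of unit lattices.

\section{The shape of a number field}\label{sec:shape}

It will be convenient to regard algebraic numbers as functions on a set of embeddings. For a finite $\Gamma$-set $Y$, let $\Gamma$ act on $\Qb^Y$ by
\[
(\sigma f)(y)=\sigma(f(\sigma^{-1}y)).
\]
The invariants form the \'etale algebra $K_Y$ whose set of embeddings is $Y$. Its maximal order $\OO_Y$ consists of the invariant functions whose values are algebraic integers. The inclusion $K_Y\subset\CC^Y$ is the Minkowski embedding, and $\sh(K_Y)$ is the shape of the projection of $\OO_Y$ orthogonally to the constants. Throughout, $\ee(x)=e^{2\pi ix}$.

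\begin{proposition}
If $G\leq S_n$ is transitive but not doubly transitive, then the shapes of $G$-fields are nowhere dense.
\end{proposition}

\begin{proof}
Let $K_Y$ be a $G$-field, and let $R$ be a $\Gamma$-orbit of ordered pairs of distinct points of $Y$. Put $(Bf)(y)=\sum_{(y,y')\in R}f(y')$. The operator $B$ has norm at most $n$. Both $B$ and its adjoint $B^*$ preserve $\OO_Y$ and the constants, so they act on the projected lattice. The action of $B$ there is not scalar, since the off-diagonal entries of $B$ are not all equal.

Write $B$ and $B^*$ as integer matrices in a basis of the projected lattice with Gram matrix $Q$. For $Q$ in a compact set, only finitely many pairs $(B,B^*)$ can occur. Each imposes the linear condition $B^TQ=QB^*$. If this held for all $Q$, then $B^*=B^T$ would commute with all symmetric matrices, and so be scalar. Hence the Gram matrices in question lie locally in a finite union of proper subspaces.
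\end{proof}

\section{Preliminaries on twists}\label{sec:twists}

In this section, $\ell$ is a prime and $A$ is a non-zero finite $\FF_\ell[\Gamma]$-module. We suppose that $A$ acts on a finite $\Gamma$-set $Y$, with $\sigma(\alpha y)=(\sigma\alpha)(\sigma y)$. The action need not be free or transitive.

\subsection{Twisting by radicals}

The group ring $\Qb[A]$ acts on $\Qb^Y$ by $([\alpha]f)(y)=f((-\alpha)y)$, compatibly with $\Gamma$. For a character $\chi$ of $A$, write $e_\chi$ for its idempotent, and $\gamma(\chi)$ for the value of $\chi$ on $\gamma\in\Qb[A]$.

Given a continuous cocycle $c:\Gamma\to A$, let $Y^c$ be the set $Y$ with the new action $y\mapsto c_\sigma(\sigma y)$. Then
\begin{equation}\label{eq:twist}
K_{Y^c}=\{f\in\Qb^Y:\sigma f=[-c_\sigma]f\text{ for all }\sigma\in\Gamma\}.
\end{equation}

Let $I$ be the $\Gamma$-set $\Hom(\mu_\ell,A)\setminus\{0\}$, and let $D=K_I$. For $\iota\in I\cup\{0\}$, put
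\[
\pr{\chi,\iota}=j/\ell,\qquad\text{where }\chi(\iota(\zeta))=\zeta^j\text{ and }0\leq j<\ell .
\]
This pairing is $\Gamma$-invariant. Given $d\in D^\times$, choose an $\ell$th root $\delta(\iota)$ of each $d(\iota)$, and define $\gamma_d\in\Qb[A]^\times$ by
\[
\gamma_d(\chi)=\prod_{\iota\in I}\delta(\iota)^{\ell\pr{\chi,\iota}} .
\]
Multiplying $\delta(\iota)$ by $\zeta\in\mu_\ell$ multiplies $\gamma_d$ by $[\iota(\zeta)]$. So, if we write $\sigma(\delta(\sigma^{-1}\iota))=\zeta_{\sigma,\iota}\delta(\iota)$, then
\begin{equation}\label{eq:partial}
\sigma\gamma_d=[-(\partial d)_\sigma]\gamma_d,\qquad\text{where}\quad(\partial d)_\sigma=-\sum_\iota\iota(\zeta_{\sigma,\iota}).
\end{equation}
Thus $\partial d$ is a cocycle. Its class is independent of the roots, and $\partial:D^\times\to H^1(\Gamma,A)$ is a homomorphism. By \eqref{eq:twist}, we have $K_{Y^{c+\partial d}}=\gamma_dK_{Y^c}$.

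\subsection{Rings of integers of twists}

Let $\Sigma$ be a finite set of primes containing $\ell$ and all primes at which $A$ or $Y$ is ramified. Put $\mf m=(|A|\prod_{q\in\Sigma}q)^\ell$. Let $P$ be the group of $d\in D^\times$ that are positive at all real places and multiplicatively congruent to $1$ modulo $\mf m$.

All fractional ideals of $D$ will be invertible and prime to $\Sigma$. Call one \emph{carefree} if it is integral with squarefree norm, and put
\[
P(\mf b)=\{d\in P:d\mf b\text{ is carefree}\}.
\]

The letter $w$ denotes a valuation of $\Qb$ above a prime $q$, with $w(q)=1$. We call $w$ \emph{good} if $q\notin\Sigma$. A good $w$ and a point $\iota\in I$ determine a prime of $D$, and we write $w(\mf b,\iota)$ for the valuation of $\mf b$ at that prime. This identifies fractional ideals with the $\Gamma$-invariant integer-valued functions of $(w,\iota)$ supported above finitely many primes. An ideal $\mf b$ is carefree exactly when each function $w(\mf b,\cdot)$ is zero or the indicator of one point.

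Let $w$ be good. On its inertia group, any cocycle $c$ is a homomorphism, which factors through the character $t_w(\tau)=\tau(q^{1/\ell})/q^{1/\ell}$. Hence
\[
c_\tau=-\iota_w(c)(t_w(\tau))
\]
for a unique $\iota_w(c)\in I\cup\{0\}$. This element depends only on the class of $c$, and $\iota_{\sigma w}(c)=\sigma\iota_w(c)$. So there is a carefree ideal $\mf f(c)$ for which $w(\mf f(c),\cdot)$ is the indicator of $\iota_w(c)$, understood to be zero if $\iota_w(c)=0$.

For $\tau$ in the inertia group, we have $\zeta_{\tau,\iota}=t_w(\tau)^{w(d(\iota))}$. Therefore
\begin{equation}\label{eq:val}
\iota_w(\partial d)=\sum_\iota w(d(\iota))\,\iota
\qquad\text{and}\qquad
w(\gamma_d(\chi))=\sum_\iota w(d(\iota))\pr{\chi,\iota}.
\end{equation}

\begin{lemma}\label{lem:local}\mbox{}
\begin{enumerate}
\item Let $w$ be good. Then $f\in K_{Y^c}$ is $w$-integral if and only if, for every $\chi$, all values of $e_\chi f$ have valuation at least $\pr{\chi,\iota_w(c)}$.
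\item Let $w$ lie above $q\in\Sigma$, and let $d\in P$. Then $\gamma_d$ and $\gamma_d^{-1}$ have $w$-integral coefficients. If $q\neq\ell$, then $\partial d$ is a coboundary on the decomposition group of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $e_\chi$ are $w$-integral, so $f$ is $w$-integral if and only if every $e_\chi f$ is. Put $j/\ell=\pr{\chi,\iota_w(c)}$. By \eqref{eq:twist}, an inertia element $\tau$ multiplies each value of $e_\chi f$ by $t_w(\tau)^j$. A non-zero value therefore has valuation in $j/\ell+\ZZ$. The claim follows since $0\leq j/\ell<1$.

(b) We are free to choose the roots. Since $\prod_\zeta(1-\zeta\delta(\iota))=1-d(\iota)$, we may arrange that
\[
w(\delta(\iota)-1)\geq w(\mf m)/\ell=w(|A|)+1.
\]
Then $\gamma_d^{\pm1}=1+\sum_\chi(\gamma_d(\chi)^{\pm1}-1)e_\chi$ is $w$-integral. If $q\neq\ell$, these roots are unique. Hence $\zeta_{\sigma,\iota}=1$ for all $\sigma$ in the decomposition group.
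\end{proof}

\begin{proposition}\label{prop:twist}
If $d\in P(\mf f(c))$, then $\mf f(c+\partial d)=d\,\mf f(c)$ and $\OO_{Y^{c+\partial d}}=\gamma_d\OO_{Y^c}$.
\end{proposition}

\begin{proof}
Let $w$ be good and put $\iota=\iota_w(c)$. The function $w(d\mf f(c),\cdot)$ is the indicator of some $\iota'\in I\cup\{0\}$. By \eqref{eq:val},
\[
\iota_w(\partial d)=\iota'-\iota\qquad\text{and}\qquad w(\gamma_d(\chi))=\pr{\chi,\iota'}-\pr{\chi,\iota}.
\]
The first equation gives the first claim. The second, with Lemma~\ref{lem:local}(a), shows that $f\in K_{Y^c}$ is $w$-integral if and only if $\gamma_df$ is. Lemma~\ref{lem:local}(b) gives the same conclusion for the remaining $w$.
\end{proof}

\subsection{Counting carefree elements}

Write $D=\prod_jD_j$ as a product of fields. Let $D_\RR^+$ be the identity component of the unit group of $D_\RR=D\otimes\RR$, and let $N$ denote the absolute value of the norm. We view a tuple $t=(t_j)$ of positive real numbers as an element of $D_\RR^+$.

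When $D=\QQ^3$, carefree ideals correspond to the strongly carefree triples of \cite[\S5]{HH}. As there, we count lattice points and then sieve.

\begin{proposition}\label{prop:count}
There is a constant $C_0>0$ with the following property. For every fractional ideal $\mf b$ and every compactly supported Riemann integrable function $h$ on $D_\RR$,
\[
\sum_{d\in P(\mf b)}h(d/t)=\Big(C_0N(\mf b)\int_{D_\RR^+}h+o(1)\Big)N(t)\qquad\text{as }\min_jt_j\to\infty .
\]
The sum is $O_{h,\mf b}(N(t))$ for all $t$, and it vanishes when $\min_jt_j$ is small enough.
\end{proposition}

\begin{proof}
A non-zero element of a fractional ideal $\mf c_j$ of $D_j$ has a conjugate of size at least $N(\mf c_j)^{1/[D_j:\QQ]}$. This gives the vanishing. Packing balls in each factor, it also gives
\begin{equation}\label{eq:pack}
\#\{d\in\mf c\cap D^\times:d/t\in\supp h\}\ll_h N(t)/N(\mf c),
\end{equation}
uniformly in $t$ and the fractional ideal $\mf c$. Taking $\mf c=\mf b^{-1}$ proves the upper bound.

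The set $P(\mf b)$ is obtained from the points in $D_\RR^+$ of one coset of $\mf m\mf b^{-1}$ in $\mf b^{-1}$, by removing certain lattices $\mf c\mf b^{-1}$ for each $q\notin\Sigma$. Here $\mf c$ is either a prime above $q$ of degree at least $2$, or a product of two possibly equal primes above $q$. There are $O(1)$ such $\mf c$, each of norm at least $q^2$. The proportion of points surviving at $q$ is
\[
\delta_q=\Big(1+\frac{n_q}{q}\Big)\prod_{\mf q\mid q}\Big(1-\frac1{N(\mf q)}\Big),
\]
where $n_q$ is the number of degree one primes above $q$. This is positive and equal to $1-O(q^{-2})$.

If we sieve only by the primes $q\leq Q$, convergence of Riemann sums gives the stated asymptotic, with $\prod_{q\leq Q}\delta_q/\mathrm{covol}(\mf m\OO_I)$ in place of $C_0$. By \eqref{eq:pack}, the larger primes remove $O(N(t)/Q)$ points. Now let $Q\to\infty$.
\end{proof}

The next lemma is needed only in \S\ref{sec:density}.

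\begin{lemma}\label{lem:weyl}
Let $\Psi$ be a real-valued analytic function on a connected open cone in $D_\RR^+$. Suppose that $\Psi$ is homogeneous of degree $\beta>0$ and is not a polynomial. Then, for every closed ball $\mc B$ in the cone,
\[
\sum_{d\in P(\OO_I)\cap R\mc B}\ee(\Psi(d))=o(R^{|I|})\qquad\text{as }R\to\infty.
\]
\end{lemma}

\begin{proof}
By the sieve above, it suffices to prove this with $P(\OO_I)$ replaced by a coset of a fixed lattice. Put $k=\max(2,\lfloor\beta\rfloor+1)$. Since $\Psi$ is not a polynomial, the lattice contains a vector $v$ for which $\partial_v^k\Psi$ is not identically zero. The zero set of this derivative in $\mc B$ is compact and has measure zero.

Fix $\epsilon>0$. After discarding at most $\epsilon R^{|I|}$ points, we can split the sum into progressions of difference $v$ and length $\asymp_\epsilon R$, along which $|\partial_v^k\Psi|\asymp_\epsilon R^{\beta-k}$. By van der Corput's $k$th derivative test \cite[Theorems~5.9 and 5.13]{Tit}, each progression contributes
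\[
\ll_\epsilon R^{1-(k-\beta)/(2^k-2)}+R^{1-2^{2-k}+(k-\beta)/(2^k-2)}.
\]
We have $0<k-\beta<2$, and $k-\beta\leq1$ if $k\geq3$. So both exponents are less than $1$.
\end{proof}

\section{The shapes of fields with fixed resolvent}\label{sec:flats}

We return to the notation of \S\ref{sec:introres}. Apply \S\ref{sec:twists} with $\ell=p$, and with $A=M$ acting on $Y=M$ by translation. Write $K_c=K_{M^c}$, and let $\Delta_c$ be its discriminant. The fields with resolvent $\rho$ are the $K_c$ with $c(\ker\rho)=M$. We call such cocycles \emph{full}.

Define $\mc F:\CC^M\to\CC^\Omega$ by $\mc Ff(\chi)=\sum_xf(x)\chi(x)$. This map kills the constants and is a similarity on their orthogonal complement. Hence the lattice
\[
\Lambda_c=\mc F(\OO_{M^c})
\]
has shape $\sh(K_c)$, and its covolume is a constant times $|\Delta_c|^{1/2}$. Under $\mc F$, an element $\gamma\in\Qb[M]$ acts diagonally, with entries $\gamma(\chi)$. Changing $c$ by a coboundary multiplies $\Lambda_c$ by some $[\alpha]$, which is diagonal and unitary. So the map
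\[
\fl_c:\mf a\to\mc S_{n-1},\qquad \fl_c(y)=\sh(e^y\Lambda_c),
\]
depends only on the class of $c$.

The algebra $E=K_\Omega$ is a factor of $\Qb[M]^\Gamma$, so it acts on $\Lambda_c\otimes\QQ$. This module is free of rank one, because its complexification is $\CC^\Omega$.

Let $V$ be the space of $\kappa$-invariant functions $I\to\RR$ with sum zero. Define $\lambda:D_\RR^\times\to V$ and $\theta:\CC^I\to\CC^\Omega$ by
\[
\lambda(x)(\iota)=\log|x(\iota)|-\frac{\log N(x)}{n-1},\qquad
(\theta v)(\chi)=\sum_\iota\pr{\chi,\iota}v(\iota).
\]
Let $U$ be the kernel of $\partial$ on $P\cap\OO_I^\times$. It has finite index in $\OO_I^\times$, since $p$ kills $H^1(\Gamma,M)$. Put $\mc L=\theta\lambda(U)$.

Say that two classes $c,c'\in H^1(\Gamma,M)$ are in the same \emph{family} if $c'=c+\partial d$ and $\mf f(c')=d\,\mf f(c)$ for some $d\in P$. This is an equivalence relation. The goal of this section is the following description of the families.

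\begin{theorem}\label{thm:flats}\mbox{}
\begin{enumerate}
\item There are finitely many families. The map $d\mapsto c+\partial d$ is a bijection from $P(\mf f(c))/U$ onto the family of $c$.
\item For $d\in P(\mf f(c))$, we have $|\Delta_{c+\partial d}|=N(d)^a|\Delta_c|$ and $\sh(K_{c+\partial d})=\fl_c(\theta\lambda(d))$.
\item The group $\mc L$ is discrete, and $\mf a/\mc L$ is the product of a compact torus and $\mf s^\Gamma$. Each $\fl_c$ factors through a proper map on $\mf a/\mc L$.
\end{enumerate}
\end{theorem}

We first compute the image of $\theta$.

\begin{lemma}
We have $\theta(V)=\mf a$ and $\theta(V^\Gamma)=\mf s^\Gamma$. Moreover, $\dim V^\Gamma=b-1$.
\end{lemma}

\begin{proof}
Put $\hat v(\chi)=\sum_\iota v(\iota)\ee(\pr{\chi,\iota})$. By Fourier inversion, $v\mapsto\hat v$ is a $\Gamma$-equivariant bijection from the complex functions with sum zero on $I$ to those on $\Omega$. This gives the last claim.

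Write $j/p=\sum_{k\in\FF_p}\beta_k\ee(jk/p)$ for $0\leq j<p$. If $v$ has sum zero, then
\[
(\theta v)(\chi)=\sum_{k\neq0}\beta_k\hat v(\chi^k).
\]
Suppose that $\hat v(\chi^k)=\eta(k)\hat v(\chi)$ for a character $\eta$ of $\FF_p^\times$. Then $\theta v$ is $\hat v$ times $\sum_{k\neq0}\beta_k\eta(k)$. For trivial $\eta$, this factor is $-(p-1)/(2p)$. For non-trivial $\eta$, it is a non-zero multiple of $\sum_jj\bar\eta(j)$, by the usual Gauss sum identity. This last sum vanishes when $\eta$ is even. When $\eta$ is odd, it is a non-zero multiple of $L(1,\eta)$, and so does not vanish.

The sum of the trivial and odd eigenspaces is $\mf s\otimes\CC$. Thus $\theta$ maps the real functions with sum zero onto $\mf s$. As $\theta$ is $\Gamma$-equivariant, we may now take invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
(a) The principal ideals generated by $P$ have finite index in the group of fractional ideals. By Proposition~\ref{prop:twist}, every family therefore contains a class $c$ with $\mf f(c)$ in a fixed finite set. Only finitely many classes have a given $\mf f(c)$, by Hermite's theorem.

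The map in the statement is onto the family by Proposition~\ref{prop:twist}. If $d$ and $d'$ give the same class, then $d\,\mf f(c)=d'\mf f(c)$, and so $d'/d\in U$.

(b) We have $\Lambda_{c+\partial d}=\gamma_d\Lambda_c$ and $\log|\gamma_d|=\theta(\log|d|)$. Every row and column of the matrix $(\pr{\chi,\iota})_{\chi\in\Omega,\iota\in I}$ has sum $a/2$. Hence $\prod_\chi|\gamma_d(\chi)|=N(d)^{a/2}$, and $\gamma_d$ is a scalar times a diagonal unitary map times $e^{\theta\lambda(d)}$.

(c) Let $V'\subseteq V$ consist of the functions with sum zero on each $\Gamma$-orbit. Then $V=V'\oplus V^\Gamma$ and $\mf a=\theta(V')\oplus\mf s^\Gamma$. By the unit theorem, $\lambda(U)$ is a lattice in $V'$, so $\mc L$ spans $\theta(V')$. It is discrete because, for $u\in U$, the vector $p\theta\lambda(u)$ is the logarithm of the unit $\gamma_u^p$ of $E$.

For $u\in U$, the lattice $\gamma_u\Lambda_c$ differs from $\Lambda_c$ by a diagonal unitary map. Thus $\fl_c$ is $\mc L$-invariant.

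Finally, let $y\to\infty$ in $\mf s^\Gamma$. Along a subsequence, $y\to-\infty$ on some $\Gamma$-orbit in $\Omega$. The lattice $\Lambda_c$ has a non-zero vector supported on that orbit, since $\Lambda_c\otimes\QQ$ is free over $E$. The maps $e^y$ shrink this vector to zero and preserve covolume. This proves properness.
\end{proof}

\section{The equidistribution of shapes of fields with fixed resolvent}\label{sec:equid}

We now combine Theorem~\ref{thm:flats} with the count of carefree elements. The constants $C_i$ below are positive, and are independent of the family and of the test function.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Fix $c$ and put $T=(X/|\Delta_c|)^{1/a}$. By Theorem~\ref{thm:flats}, the sum of $f$ over the classes in the family of $c$ with discriminant bounded by $X$ is
\[
S=\sum_{d\in P(\mf f(c))/U,\ N(d)\leq T}f(\fl_c(\theta\lambda(d))).
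\]
Let $V_0=V^\Gamma\cap\ker\theta$, which has dimension $k=b-1-s$. Choose a lattice $\mc Z$ in $V_0$. The homomorphism
\[
\theta:V/(\lambda(U)+\mc Z)\to\mf a/\mc L
\]
is surjective and proper. So $f\circ\fl_c\circ\theta$ has compact support on its domain, and there is a $g\in C_c(V)$ with
\[
f(\fl_c(\theta v))=\sum_{z\in\mc Z}\sum_{u\in U}g(v+\lambda(u)-z).
\]
Put $h(x)=g(\lambda(x))$ when $0<N(x)\leq1$, and $h(x)=0$ otherwise. This function is compactly supported and Riemann integrable on $D_\RR$. Logarithmic coordinates and unfolding give
\[
\int_{D_\RR^+}h=C_1\int_Vg=C_2\int_{\mf a/\mc L}f(\fl_c(y))\,dy .
\]
Let $t_z=T^{1/(n-1)}e^z$, so that $N(t_z)=T$ and $\lambda(t_z)=z$. Then
\[
S=\sum_{z\in\mc Z}\ \sum_{d\in P(\mf f(c))}h(d/t_z).
\]

The set $\{z\in V_0:z(\iota)\geq-1\text{ for all }\iota\}$ is a bounded convex neighbourhood of $0$ in $V_0$. Hence, for each fixed $B>0$, the number of $z\in\mc Z$ with $\min t_z\geq B$ is asymptotic to $C_3(\log T)^k$, where $C_3$ does not depend on $B$.

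We apply Proposition~\ref{prop:count} in three ranges. The terms with $\min t_z$ small vanish. Those with $\min t_z$ between two fixed positive constants contribute $o(T(\log T)^k)$. For those with $\min t_z$ large, the asymptotic formula applies. Therefore
\begin{equation}\label{eq:family}
S=\Big(C_4\wt(c)\int_{\mf a/\mc L}f(\fl_c(y))\,dy+o(1)\Big)X^{1/a}(\log X)^k,
\qquad \wt(c)=\frac{N(\mf f(c))}{|\Delta_c|^{1/a}} .
\end{equation}

Next, we discard the classes that are not full. If $d\,\mf f(c)$ is non-trivial in every factor $D_j$, then every $\iota\in I$ equals $\iota_w(c+\partial d)$ for some good $w$. In that case $c+\partial d$ is full. For the other $d$, the norm of some component is bounded. When $d/t\in\supp h$, this forces $N(d/t)\to0$ as $\min t\to\infty$. Applying Proposition~\ref{prop:count} to the indicator of $\{N\leq\epsilon\}$ in a fixed ball, we see that these $d$ contribute $o(N(t))$ to each inner sum. So the same argument gives \eqref{eq:family} for the full classes alone.

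It remains to pass from classes to fields. For full $c$ and $c'$, an isomorphism $M^c\to M^{c'}$ of $\Gamma$-sets normalizes the translation group, which is the image of $\ker\rho$ on both sides. It is therefore affine, and its linear part lies in $\Aut_\Gamma(M)$ and carries the class of $c$ to that of $c'$. The group $\Aut_\Gamma(M)$ acts freely on full classes, as one sees by restricting them to $\ker\rho$. Hence each field arises from exactly $|\Aut_\Gamma(M)|$ classes. The theorem follows, with
\begin{equation}\label{eq:mu}
\mu_\rho=C_5\sum_c\wt(c)\,(\fl_c)_*(dy),
\end{equation}
where $c$ runs over representatives of the families.
\end{proof}

Taking $f=1$ and replacing $V_0$ by $V^\Gamma$, the same argument gives the total count $\sim CX^{1/a}(\log X)^{b-1}$.

\subsection{Fields of prime degree}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Here $\Omega$ is a torsor under $\FF_p^\times$, and $\Gamma$ acts on it through $\varpi\rho^{-1}$. So $b=(p-1)/\nu$. The space $\mf s$ consists of the odd functions. Thus $\mf a=0$ if $\rho(\kappa)=1$, and $\mf a=\mf s$ otherwise. The subgroup of order $\nu$ contains $-1$ exactly when $\nu$ is even. Hence $s=0$ for even $\nu$, and $s=b/2$ for odd $\nu$. Now apply Theorem~\ref{thmB}.
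\end{proof}

\subsection{Quartic fields}

Let $\Lambda$ be a lattice in a totally real cubic field $E$. The lattices in $E$ that are locally homothetic to $\Lambda$ at every prime give finitely many compact diagonal orbits in $\mathrm{PGL}_3(\ZZ)\backslash\mathrm{PGL}_3(\RR)$. These form the \emph{packet} of $\Lambda$. Einsiedler, Lindenstrauss, Michel and Venkatesh \cite[Theorem~1.4 and \S2.2]{ELMV} proved that packets equidistribute as the discriminant of the multiplier ring of $\Lambda$ tends to infinity. That discriminant is at least $\Delta_E$.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $\rho:\Gamma\to\GL_2(\FF_2)=S_3$ be the action on the embeddings of $E$. Then $a=2$, $b=1$ and $s=0$, and $\mf a$ is the whole space of functions with sum zero. By Theorem~\ref{thmB}, $\mu_E$ exists and is proportional to $\mu_\rho$. It suffices to show that it is a convex combination of the images of uniform measures on packets.

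Identify $\iota\in I$ with the unique $\chi\in\Omega$ such that $\pr{\chi,\iota}=0$. Then $D=E$. Given a fractional ideal $\mf b$, put $\mf b^\sharp=N(\mf b)\mf b^{-2}$. For good $w$, set $y=w(\mf b,\cdot)$ and $x=w(\mf b^\sharp,\cdot)$, so that $x=(\sum y)-2y$. Then
\[
\theta x=y\qquad\text{and}\qquad\sum_\iota x(\iota)\iota=0 .
\]
Given $c$, choose $d\in P(\mf b^\sharp\mf f(c))$, which is possible by Proposition~\ref{prop:count}. Put $c'=c+\partial d$. By \eqref{eq:val}, we have $\mf f(c')=d\,\mf b^\sharp\mf f(c)$ and
\[
w(\gamma_d(\chi))+y(\chi)=\pr{\chi,\iota_w(c')}-\pr{\chi,\iota_w(c)} .
\]
Let $\mf b*\Lambda_c$ be the lattice that agrees with $\Lambda_c$ at the primes of $\Sigma$, and with $\mf b\Lambda_c$ at the other primes. Lemma~\ref{lem:local} now gives $\Lambda_{c'}=\gamma_d(\mf b*\Lambda_c)$.

The family of $c'$ depends only on $\mf b$ and the family of $c$. So $\mf b$ induces a permutation of the families, whose inverse is induced by $\mf b^{-1}$. In passing from $c$ to $c'$, both $N(\mf f(c))$ and $|\Delta_c|^{1/2}$ are multiplied by $N(d)N(\mf b)$. Hence $\wt(c')=\wt(c)$.

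It follows that \eqref{eq:mu} is unchanged when every $\Lambda_c$ is replaced by $\mf b*\Lambda_c$. Average over $\mf b$ in a narrow ray class group whose modulus is a large power of $\mf m$. By weak approximation, this replaces the flat of each $\Lambda_c$ by its whole packet, with the uniform measure.
\end{proof}

\section{The density of shapes of doubly transitive solvable fields}\label{sec:density}

In this section, $G=M\rtimes H$ is solvable and doubly transitive. Thus $H$ is transitive on $M\setminus\{0\}$. It is also transitive on $\Omega$, since each element has equally many fixed points on the two sets.

Put $r=n-1$. Let $\mc X\cong\SL_r(\RR)/\SL_r(\ZZ)$ be the space of lattices in $\RR^\Omega$ up to scaling. Call $\rho:\Gamma\to H$ \emph{admissible} if it is surjective and $\rho(\kappa)=-1$, where $-1=1$ if $p=2$. For such $\rho$, the element $\kappa$ acts trivially on $\Omega$. So $E=K_\Omega$ lies in $\RR^\Omega$, and $\mf a=\mf s$.

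Write $\Lambda(\rho)$ for the lattice $\Lambda_0$ attached to the zero cocycle. Then
\begin{equation}\label{eq:sandwich}
n\OO_E\subseteq\Lambda(\rho)\subseteq\OO_E .
\end{equation}
Indeed, $\mc F$ is $\Gamma$-equivariant and preserves integrality. Conversely, for $v\in\OO_E$, it maps the integral function $x\mapsto\sum_\chi v(\chi)\chi(-x)$ to $nv$.

Let $Z\subseteq\mc X$ be the closure of the union of the orbits $e^{\mf s}\Lambda(\rho)$, over all admissible $\rho$. We will prove the following.

\begin{theorem}\label{thm:Z}
We have $Z=\mc X$.
\end{theorem}

This implies Theorem~\ref{thmA}(a). Indeed, any non-empty open $W\subseteq\mc S_{n-1}$ then meets the flat $\fl_0(\mf a)$ for some admissible $\rho$. By \eqref{eq:mu}, we have $\mu_\rho(W)>0$, and Theorem~\ref{thmB} gives the count.

\subsection{The choice of resolvents}

Beyond the affine form of $G$, solvability is used only in the next two lemmas.

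\begin{lemma}\label{lem:A}
The group $H$ has a normal subgroup $A$ of prime order $\ell$ that acts freely on $\Omega$. If $p$ is odd, we may take $A=\{\pm1\}$. If $p=2$, then $\ell$ is odd.
\end{lemma}

\begin{proof}
By Huppert's classification (\cite{Hup}; see \cite[Theorem~6.8]{MW}), either $H\leq\Gamma\mathrm L_1(n)$, or $p$ is odd and $H$ has a normal extraspecial $2$-subgroup. In the second case, let $A$ be the centre of that subgroup.

In the first case, $H_0=H\cap\FF_n^\times$ is cyclic and normal, and $n-1$ divides $m|H_0|$. If $p=2$, then $n-1>m$, so $H_0$ has a subgroup $A$ of odd prime order. If $p$ is odd, then $p^m-1$ is divisible by a higher power of $2$ than $m$ is, so $H_0$ has a subgroup $A$ of order $2$.

Since $H$ acts irreducibly, $A$ fixes no non-zero vector of $M$ or of its dual. So $A$ acts freely on $\Omega$, and it equals $\{\pm1\}$ if it has order $2$.
\end{proof}

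\begin{lemma}\label{lem:rhok}
There are admissible $\rho_1,\rho_2,\ldots$ such that every open subgroup of $\Gamma$ is mapped onto $H$ by all but finitely many $\rho_k$. The associated algebras $E_k$ may be taken to be fields, and no number field other than $\QQ$ embeds in infinitely many of them.
\end{lemma}

\begin{proof}
We use Shafarevich's theorem in the form \cite[Corollary~2.3]{CF}: there is a totally real Galois extension of $\QQ$ with group $H$ that is linearly disjoint from any given number field. Apply this to an increasing sequence of number fields that contain $i$ and exhaust $\Qb$. If $p$ is odd, multiply the resulting surjections $\Gamma\to H$ by the character of $\QQ(i)$, whose values $\pm1$ lie in $H$. This gives the $\rho_k$.

Let $F_0$ be a number field. For large $k$, the group $\mathrm{Gal}(\Qb/F_0(\mu_p))$ is transitive on $\Omega$, so $E_k\otimes F_0$ is a field. After dropping finitely many terms, this gives the remaining claims.
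\end{proof}

Fix $A$ and the $\rho_k$, and let
\[
L=\prod_{O\in\Omega/A}\SL(\RR^O)\cong\SL_\ell(\RR)^{r/\ell}.
\]
Every function with sum zero on each $A$-orbit lies in $\mf s$. For $p=2$ this is clear, and for odd $p$ these are the odd functions. Hence $Z$ is invariant under the positive diagonal matrices in $L$.

Let $F_k=K_{\Omega/A}$ be the subfield of $A$-invariant functions in $E_k$. Then $L$ is the group of real points of the restriction to $\QQ$ of the special linear group of the $F_k$-vector space $E_k$. So the stabilizer of $\Lambda(\rho_k)$ is an irreducible lattice in $L$. The orbit $L\Lambda(\rho_k)$ is closed and carries an invariant probability measure $\mu_k$.

\subsection{Results from homogeneous dynamics}

We will use the following three theorems.

\begin{itemize}
\item[(D1)] \cite[\S2.2]{KM} Suppose that the stabilizer of $x$ in $L$ is an irreducible lattice. Let $(h_T)$ be a non-trivial one-parameter diagonal subgroup of $L$, with expanding horospherical subgroup $L^+$. Then the translates by $h_T$ of any ball in $L^+x$ equidistribute in $Lx$. In particular, $\bigcup_Th_TL^+x$ is dense in $Lx$.
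\item[(D2)] \cite[Theorem~1.1]{MS} Let $\mu_k$ be probability measures on $\mc X$, each invariant and ergodic under a one-parameter unipotent group. Suppose that they converge to a probability measure $\mu$, with stabilizer $J$, and let $x\in\supp\mu$. Then $\supp\mu=Jx$, and there are $g_k\to1$ with $g_kx\in\supp\mu_k\subseteq g_kJx$ for all large $k$.
\item[(D3)] \cite[Theorem~1.2]{EM} Let $\omega$ be a symplectic form that is integral on a lattice $x$. If $g_k\to\infty$ in $\SL_r(\RR)/\Sp(\omega)$, then the translates $g_k\Sp(\omega)x$ equidistribute in $\mc X$.
\end{itemize}

\subsection{Twisting the resolvent}

\begin{proposition}\label{prop:orbit}
For every $k$, we have $L\Lambda(\rho_k)\subseteq Z$.
\end{proposition}

\begin{proof}
We drop the index $k$ and write $\Lambda=\Lambda(\rho)$.

\emph{Step 1: a family of lattices in $Z$.} Apply \S\ref{sec:twists} to the group $A$, on which $\Gamma$ acts by conjugation through $\rho$, and to the set $Y=M$. From now on, $I$, $D$, $P$ and $\gamma_d$ refer to this choice. For each conjugacy class of $H$, include in $\Sigma$ a prime other than $\ell$ that is unramified for $\rho$ and has Frobenius in that class.

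Let $\mc C$ be the cone of $x\in D_\RR$ whose coordinates all have positive real part. Define $\gamma_x$ for $x\in\mc C$ by using principal $\ell$th roots. These roots are compatible with complex conjugation, and $\kappa$ acts trivially on $A$. Hence $\gamma_x\in\RR[A]$.

For $d\in P(\OO_I)\cap\mc C$, put $\rho_d(\sigma)=(\partial d)_\sigma\rho(\sigma)$. This is a homomorphism $\Gamma\to H$, and $\rho_d(\kappa)=-1$ by \eqref{eq:partial}. By Lemma~\ref{lem:local}(b), it is conjugate to $\rho$ on the decomposition groups of the primes just added to $\Sigma$. Its image therefore meets every conjugacy class of $H$, and so is all of $H$. Thus $\rho_d$ is admissible.

The $\Gamma$-set $M^{\partial d}$ is $M$ with the action $\rho_d$, and $\mc F$ commutes with $A$. Proposition~\ref{prop:twist} now gives
\begin{equation}\label{eq:inZ}
\gamma_d\Lambda=\Lambda(\rho_d)\in Z .
\end{equation}

\emph{Step 2: these lattices have translates near a horosphere.} Write $\RR^\Omega=W_1\oplus W_2$, where $W_1=F\otimes\RR$ is the space of $A$-invariant functions and $W_2$ is the kernel of the trace to $F\otimes\RR$. Each $\gamma_x$ is the identity on $W_1$. On $W_2$, we have $\gamma_{Rx}=R^\beta\gamma_x$, where $\beta=(\ell-1)/2$.

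Choose a set $\Phi$ of representatives for $\Omega/A$. Let $W_1'$ and $W_2'$ be the spaces of functions supported on $\Phi$ and off $\Phi$, respectively. Let $\pi$ be the projection onto $W_1$ along $W_2'$. Let $h_T$ act as $1$ on $W_1'$ and as $T^{-1}$ on $W_2'$. Up to a scalar, $h_T$ is a positive diagonal matrix in $L$, so it preserves $Z$.

Put $\mc U=\Hom_{F\otimes\RR}(W_2,W_1)$. For $\phi\in\mc U$, define $u(\phi)\in L$ by
\[
u(\phi)(v_1+v_2)=v_1+\phi(v_2)+v_2\qquad(v_i\in W_i).
\]
The $\phi$ with $u(\phi)\Lambda=\Lambda$ form a lattice $\mc U_\ZZ$ in $\mc U$.

Let $\phi_d=\pi\gamma_d|_{W_2}\in\mc U$. If $d=Rx$ and $T=R^\beta$, then
\[
h_T\gamma_d=g_{R,x}\,u(\phi_d),\qquad\text{where}\quad g_{R,x}(v_1+v_2)=h_Tv_1+(1-\pi)\gamma_xv_2 .
\]
As $R\to\infty$ and $x\to1$, the maps $g_{R,x}$ converge to a map $g$ with $gW_i=W_i'$. On each block $\RR^O$, the determinant of $g_{R,x}$ equals that of $\gamma_x$, which tends to $1$. So $g\in L$.

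Define the closed set
\[
\mc T=\{\phi\in\mc U/\mc U_\ZZ:g\,u(\phi)\Lambda\in Z\}.
\]
By \eqref{eq:inZ}, it contains every accumulation point of the $\phi_d$ as $R\to\infty$ and $d/R\to1$.

\emph{Step 3: $\mc T$ is the whole torus.} Choose a totally positive unit $\epsilon$ of $F$ that is strictly larger at one embedding than at all the others. If $F=\QQ$, take $\epsilon=1$. Let $m_\epsilon\in L$ act as $\epsilon^{\ell-1}$ on $W_1$ and as $\epsilon^{-1}$ on $W_2$. After replacing $\epsilon$ by a power, we have $m_\epsilon\Lambda=\Lambda$. The matrix $gm_\epsilon g^{-1}$ is positive and diagonal, and $m_\epsilon u(\phi)m_\epsilon^{-1}=u(\epsilon^\ell\phi)$. So multiplication by $\epsilon^\ell$ preserves both $\mc U_\ZZ$ and $\mc T$.

Let $\mc K$ be a closed ball in $\mc U/\mc U_\ZZ$. Choose a real trigonometric polynomial $Q$ on this torus that has mean $1$ and is negative outside $\mc K$. The non-trivial characters occurring in $Q$ have the form
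\[
\phi\mapsto\ee\Big(\sum_{\chi\in\Phi}\phi(v)(\chi)\Big)
\]
for finitely many non-zero $v\in E\cap W_2$. No coordinate of such a $v$ vanishes, since $E$ is a field. Hence, if $\eta$ is a large enough power of $\epsilon^\ell$, then $\sum_{\chi\in\Phi}\eta(\chi)v(\chi)\neq0$ for all these $v$, because one term dominates.

The character attached to $v$ takes the value $\ee(\Psi_v(d))$ at $\eta\phi_d$, where
\[
\Psi_v(x)=\sum_{\chi\in\Phi}\eta(\chi)\,(\gamma_xv)(\chi).
\]
This function is real, analytic and homogeneous of degree $\beta$ on $\mc C$, and $\Psi_v(1)\neq0$. It is a linear combination of the monomials $\prod_\iota x(\iota)^{\pr{\psi,\iota}}$, where $\psi$ runs over the non-trivial characters of $A$. Their exponents lie strictly between $0$ and $1$. Since monomials with distinct exponents are linearly independent, $\Psi_v$ is not a polynomial.

Let $\mc B\subset\mc C$ be a closed ball about $1$. By Proposition~\ref{prop:count} and Lemma~\ref{lem:weyl}, the average of $Q(\eta\phi_d)$ over $d\in P(\OO_I)\cap R\mc B$ tends to $1$. So, for all large $R$, some such $d$ has $\eta\phi_d\in\mc K$. Shrinking $\mc B$ and passing to a limit, we obtain $\phi\in\mc T$ with $\eta\phi\in\mc K$. As $\eta\phi\in\mc T$, the closed set $\mc T$ meets every ball, and so is the whole torus.

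\emph{Step 4: expansion.} The group $L^+=g\,u(\mc U)g^{-1}$ is the expanding horospherical subgroup of $h_T$ in $L$. By Step 3, $Z$ contains $L^+g\Lambda$. Since $Z$ is closed and $h_T$-invariant, (D1) shows that it contains $Lg\Lambda=L\Lambda$.
\end{proof}

\subsection{Varying the resolvent}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
We represent points of $\mc X$ by lattices of covolume $1$. Siegel's mean value formula holds for the adelic quotient of $\SL_\ell$ over $F_k$ \cite[Chapter~III]{Weil}. By strong approximation, it says that the $\mu_k$-average number of non-zero lattice vectors in a ball equals the volume of that ball. By Mahler's criterion, the $\mu_k$ are therefore tight. We may assume that they converge to a probability measure $\mu$. By Proposition~\ref{prop:orbit}, $\supp\mu\subseteq Z$.

By Moore's theorem, each $\mu_k$ is ergodic under any non-trivial one-parameter unipotent subgroup of $L$. Take $J$, $x$ and $g_k$ as in (D2), and discard finitely many $k$. The connected group $L_k=g_k^{-1}Lg_k$ satisfies $L_kx\subseteq Jx$. Since the stabilizer of $x$ is countable, this gives $L_k\subseteq J$.

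Because $g_kx\in L\Lambda(\rho_k)$, the rational span $\QQ x$ can be identified with $E_k$ so that $L_k$ becomes the special linear group over $F_k$. Hence the Lie algebra of $L_k$ is rational with respect to $\QQ x$. Its rational points act irreducibly on $\QQ x$, with commutant isomorphic to $F_k$.

Let $\mf j\subseteq\mathrm{Lie}(J)$ be generated by all these Lie algebras. It too is rational and irreducible on $\QQ x$. Its commutant embeds in every $F_k$, so it is $\QQ$ by Lemma~\ref{lem:rhok}. Thus $\mf j$ is absolutely irreducible. Being traceless, it is semisimple.

An irreducible semisimple subalgebra of $\mf{gl}_r(\CC)$ that is normalized by a transvection is either $\mf{sl}_r$ or symplectic \cite[Theorem~1.4]{Katz}. This applies to $\mf j$, since $L_k$ contains transvections. If $\mf j=\mf{sl}_r$, then $Z\supseteq Jx=\mc X$ and we are done.

We may therefore suppose that $r\geq4$ and $\mf j=\mf{sp}(\omega)$. The form $\omega$ is unique up to a scalar, so we may take it to be integral on $x$. It is invariant under every $L_k$, and hence under $L$. For $\ell\geq3$, the group $L$ preserves no non-degenerate bilinear form. So $\ell=2$, the prime $p$ is odd, and $\omega$ is a sum of non-zero area forms on the coordinate planes $\RR^{\{\chi,\chi^{-1}\}}$. There are two cases.

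\emph{Case (i): $m\geq2$.} There is a non-zero $y\in\mf s$ such that $y(\chi)$ depends only on the group generated by $\chi$. The translates of $\omega$ by $e^{ty}$ are unbounded as $t\to\infty$. Since $Z$ contains every $e^{ty}\Sp(\omega)x$, (D3) gives $Z=\mc X$.

\emph{Case (ii): $m=1$.} We show that this case does not occur. Here $p\geq5$ and $H=\FF_p^\times$. The field $E_k$ is cyclic of degree $r$, and is cut out by $\varpi\rho_k^{-1}$. Let $\Delta_k$ be its discriminant and $\mf D_k$ its different, so that $\mf D_k^r=(\Delta_k)$.

The forms $\omega(g_k^{-1}\cdot,g_k^{-1}\cdot)$ are bounded and $L$-invariant. The $k$th one is integral on $g_kx$, and hence on the covolume $1$ multiple of $\Lambda(\rho_k)$. Rescaling it and using \eqref{eq:sandwich}, we get a non-zero $\xi_k\in\RR^\Omega$ such that
\[
|\xi_k(\chi)|\ll\Delta_k^{-1/r}\qquad\text{and}\qquad\sum_\chi\xi_k(\chi)v(\chi)v'(\chi^{-1})\in\ZZ\quad\text{for all }v,v'\in\OO_{E_k}.
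\]
Taking $v'=1$ shows that $\xi_k\in\mf D_k^{-1}$. So $\Delta_k\xi_k^r$ is a non-zero algebraic integer in $E_k$ with bounded conjugates. Along a subsequence, its minimal polynomial is constant. By Lemma~\ref{lem:rhok}, it is then a fixed rational integer $\alpha$.

The real numbers $\xi_k(\chi)$ now all have the same absolute value, so $\xi_k^2\in\QQ$. Hence $\alpha/\Delta_k$ is an $(r/2)$th power in $\QQ$. Let $q\nmid\alpha r$ be a prime, with ramification index $e_q$ in $E_k$. The exponent of $q$ in $\Delta_k$ is $r(1-1/e_q)$. This must be divisible by $r/2$, so $e_q\leq2$.

It follows that the characters $\rho_k^2$ are unramified outside $p\alpha r$. There are only finitely many such characters with values in $\FF_p^\times$, so they are all trivial on one open subgroup of $\Gamma$. As $\FF_p^\times$ has an element of order greater than $2$, this contradicts Lemma~\ref{lem:rhok}.
\end{proof}

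This completes the proof of Theorem~\ref{thmA}.

\begin{thebibliography}{DKMR25}

\bibitem[Agb12]{Agb} A.~Agboola, \emph{On counting rings of integers as Galois modules}, J. Reine Angew. Math. \textbf{663} (2012), 1--31.

\bibitem[AO21]{AO} B.~Alberts and E.~O'Dorney, \emph{Harmonic analysis and statistics of the first Galois cohomology group}, Res. Math. Sci. \textbf{8} (2021); corrected version at arXiv:2102.11223.

\bibitem[BH16]{BH} M.~Bhargava and P.~H, \emph{The equidistribution of lattice shapes of rings of integers in cubic, quartic, and quintic number fields}, Compos. Math. \textbf{152} (2016), 1111--1120.

\bibitem[BS14]{BS} M.~Bhargava and A.~Shnidman, \emph{On the number of cubic orders of bounded discriminant having automorphism group $C_3$, and related problems}, Algebra Number Theory \textbf{8} (2014), 53--88.

\bibitem[CF21]{CF} S.~Checcoli and A.~Fehm, \emph{On the Northcott property and local degrees}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2005.10609.

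\bibitem[DGL25]{DGL} N.-T.~Dang, N.~Gargava, and J.~Li, \emph{Density of shapes of periodic tori in the cubic case}, arXiv:2502.12754.

\bibitem[DKMR25]{DKMR} S.~Das, S.~Kala, A.~Mukhopadhyay, and A.~Ray, \emph{On the distribution of shapes of pure quartic number fields}, arXiv:2506.23766.

\bibitem[ELMV11]{ELMV} M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel, and A.~Venkatesh, \emph{Distribution of periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. (2) \textbf{173} (2011), 815--885.

\bibitem[EM93]{EM} A.~Eskin and C.~McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem[HH19]{HH} P.~H and R.~Harron, \emph{The shapes of Galois quartic fields}, arXiv:1908.03969.

\bibitem[Har17]{Har17} R.~Harron, \emph{The shapes of pure cubic fields}, Proc. Amer. Math. Soc. \textbf{145} (2017), 509--524.

\bibitem[Har19]{Har21} R.~Harron, \emph{Equidistribution of shapes of complex cubic fields of fixed quadratic resolvent}, arXiv:1907.07209.

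\bibitem[Hol22]{Holmes} E.~Holmes, \emph{On the shapes of pure prime degree number fields}, arXiv:2209.10638.

\bibitem[Hup57]{Hup} B.~Huppert, \emph{Zweifach transitive, aufl\"osbare Permutationsgruppen}, Math. Z. \textbf{68} (1957), 126--150.

\bibitem[JR26]{JR} A.~Jakhar and A.~Ray, \emph{On the distribution of shapes of totally real multiquadratic number fields}, arXiv:2603.11443.

\bibitem[Kat90]{Katz} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud., vol.~124, Princeton University Press, 1990.

\bibitem[KM96]{KM} D.~Y.~Kleinbock and G.~A.~Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser.~2 \textbf{171} (1996), 141--172.

\bibitem[Mal04]{Malle} G.~Malle, \emph{On the distribution of Galois groups, II}, Experiment. Math. \textbf{13} (2004), 129--135.

\bibitem[MW93]{MW} O.~Manz and T.~R.~Wolf, \emph{Representations of solvable groups}, London Math. Soc. Lecture Note Ser., vol.~185, Cambridge University Press, 1993.

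\bibitem[McC87]{McC} L.~R.~McCulloh, \emph{Galois module structure of abelian extensions}, J. Reine Angew. Math. \textbf{375/376} (1987), 259--306.

\bibitem[MS95]{MS} S.~Mozes and N.~Shah, \emph{On the space of ergodic invariant measures of unipotent flows}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 149--159.

\bibitem[ND26]{ND} K.-H.~Nguyen-Dang, \emph{Minkowski shapes of pure number fields}, arXiv:2606.07956.

\bibitem[Ray26]{Ray} A.~Ray, \emph{Shapes of tame abelian number fields}, arXiv:2610.19311.

\bibitem[Ter97]{Terr} D.~C.~Terr, \emph{The distribution of shapes of cubic orders}, Ph.D. thesis, University of California, Berkeley, 1997.

\bibitem[Tit86]{Tit} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, second ed., Oxford University Press, 1986.

\bibitem[Wei82]{Weil} A.~Weil, \emph{Adeles and algebraic groups}, Progr. Math., vol.~23, Birkh\"auser, 1982.

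\end{thebibliography}

\end{document}
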